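\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathcal E_{n,k}}
\newcommand{\TT}{\mathcal T_{n,k}}

\title{Sharp Stability for the Grone--Merris--Bai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Grone--Merris--Bai theorem bounds the sum of the $k$ largest Laplacian
eigenvalues of a graph by the sum of its first $k$ conjugate degrees.
Cai, Chen, Yang and Zhang~(2026) found the graphs that attain the bound.
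We determine how close all other graphs can come to it.
If a graph of order $n\ge5$ is $D$ edge changes away from the equality cases,
then
\[
\sum_{i=1}^k\lambda_i\le\sum_{i=1}^kd_i^*-\gamma_nD,\qquad
\gamma_n=n-2-\frac{\sqrt{n^2-4n+8}+\sqrt{n^2-4n}}2\sim\frac2{n^3}.
\]
The constant is optimal for every $n$ and every $2\le k\le n-3$, and we
describe all extremal graphs.
We also find the least possible deficit as a function of $n$, $k$ and $D$, up
to an absolute constant factor: for $\kappa=\min\{k,n-1-k\}\ge2$ it is
$n^{-3}(D+D^2/\kappa+D^3/(\kappa n))$.
The optimal gap and a stability theorem for Brouwer's inequality follow by the
same method.
The main tool is an exact formula for the deficit of a split graph as a sum of
positive weights over the closed walks of a bipartite tournament.
\end{abstract}

\section{Introduction}

We consider finite simple graphs.
For a graph $G$ with $n$ vertices and $e(G)$ edges, let
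$\lambda_1\ge\cdots\ge\lambda_n=0$ be the eigenvalues of its Laplacian matrix
$L_G$, and put $\Lambda_k(G)=\lambda_1+\cdots+\lambda_k$.
The \emph{conjugate degree} $d_i^*$ is the number of vertices of degree at
least $i$, so that
\[
\sum_{i=1}^kd_i^*=\sum_{v}\min\{d_G(v),k\}.
\]
Bai proved the following conjecture of Grone and Merris.

\begin{theorem}[\cite{GM1994,Bai2011}]
For every graph $G$ of order $n$ and every $1\le k\le n$,
\begin{equation}\label{GM}
g_k(G):=\sum_{i=1}^kd_i^*-\Lambda_k(G)\ge0 .
\end{equation}
\end{theorem}

Its companion is Brouwer's inequality
\begin{equation}\label{Brouwer}
\beta_k(G):=e(G)+\binom{k+1}2-\Lambda_k(G)\ge0,
\end{equation}
conjectured in~\cite{BH} and deduced from~\eqref{GM} by Kothari and
Tudose~\cite{KT}.
We call $g_k(G)$ and $\beta_k(G)$ the \emph{deficits} of the two inequalities.

The graphs with zero deficit are now known.
Merris~\cite{Merris} showed that $g_k(G)=0$ for all $k$ exactly when $G$ is a
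threshold graph.
Cai, Chen, Yang and Zhang~\cite{CaiB}, and also Cui and Chen~\cite{CuiChen},
proved that for $k\le n-1$ the graphs with $\beta_k(G)=0$ form the family $\TT$
of threshold graphs with clique number $k+1$.
Building on this, Cai, Chen, Yang and Zhang~\cite{CaiGM} showed that the graphs
with $g_k(G)=0$ form an explicit family $\EE$, recalled in
Definition~\ref{def:E}.
Han and Lu~\cite{HanLu} treated the analogous question for simplicial
complexes.

These results give no lower bound for a deficit that is not zero, and no
structure for a graph whose deficit is merely small.
We answer both questions.
Let $1\le k\le n-2$, let $\kappa=\min\{k,n-1-k\}$, and let $D$ be the least
number of edge additions and deletions that turn $G$ into a member of $\EE$.
\begin{itemize}
\item \textbf{The optimal constant (Theorem~\ref{thm:main1}).}
For $n\ge5$ we have $g_k(G)\ge\gamma_nD$, where
\[
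\gamma_n=n-2-\tfrac12\Bigl(\sqrt{(n-2)^2+4}+\sqrt{(n-2)^2-4}\Bigr).
\]
For $2\le k\le n-3$ the least positive value of $g_k$ is exactly $\gamma_n$,
and we find all graphs attaining it.
\item \textbf{The optimal order in the whole range (Theorem~\ref{thm:main2}).}
For $\kappa\ge2$ the least deficit at distance at least $D$ is, up to an
absolute constant factor,
\begin{equation}\label{phi}
\varphi(D)=\frac1{n^3}\Bigl(D+\frac{D^2}{\kappa}+\frac{D^3}{\kappa n}\Bigr).
\end{equation}
For $\kappa=1$ it is $D^2/n^2$.
\item \textbf{Brouwer's inequality (Theorem~\ref{thm:brouwer}).}
For $n\ge6$ and $2\le k\le n-3$ the least positive value of $\beta_k$ is also
$\gamma_n$, and the bound~\eqref{phi} holds with $\TT$ in place of $\EE$.
\end{itemize}
For $n\ge5$ the first statement contains both Bai's theorem and the main
theorem of~\cite{CaiGM}. Its proof uses neither.

As in~\cite{KT,CaiGM}, we compare $G$ with a split graph.
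The main new step is Theorem~\ref{thm:walk}, which turns the split-graph trace
inequality of~\cite{KT} into an identity.
The idea of writing an invariant subspace as the graph of a matrix with entries
of one sign is due to Bai~\cite{Bai2011}, who obtained the matrix by a homotopy
argument.
We observe that such a matrix solves a Riccati equation associated with the
Laplacian of a bipartite tournament.
It can therefore be constructed as a series, by the standard method for
$M$-matrix Riccati equations; see Guo~\cite{Guo}.

Section~\ref{sec:prelim} fixes notation and proves some preliminary lemmas.
Section~\ref{sec:cycles} counts directed $4$-cycles in bipartite tournaments,
and Section~\ref{sec:split} proves the formula for split graphs.
Section~\ref{sec:reduction} reduces general graphs to split graphs.
The main theorems are stated and proved in Section~\ref{sec:main}, and
Section~\ref{sec:brouwer} deals with Brouwer's inequality.

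\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\overline F$ for the complement of a graph $F$ and $c(F)$ for its
number of components.
For a family $\mathcal F$ of graphs, $\ed(G,\mathcal F)$ is the least number of
edge additions and deletions, or \emph{edits}, that turn $G$ into a member of
$\mathcal F$.
The notation $x\lesssim y$ means that $x\le Cy$ for an absolute constant $C$.
Let $\one$ be the all-ones vector, $J$ the all-ones matrix, $e_v$ the standard
basis vectors, and $\Pi=I-J/n$.
For a symmetric matrix $X$ we write $X=X_+-X_-$ for its decomposition into
positive and negative parts, and $\|X\|$ for its operator norm.

Adding an edge does not decrease any Laplacian eigenvalue.
For $1\le i\le n-1$ we have $\lambda_i(\overline G)=n-\lambda_{n-i}(G)$ and
$d_i^*(\overline G)=n-d^*_{n-i}(G)$. Hence, for $0\le k\le n-1$,
\begin{equation}\label{compl}
g_k(\overline G)=g_{n-1-k}(G),\qquad \beta_k(\overline G)=\beta_{n-1-k}(G).
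\end{equation}

Let $\Cat_m$ be the $m$th Catalan number. For $x,z>0$ with $x^2\ge4z$, the
Catalan generating function gives
\[
h(x,z):=2\sum_{m\ge2\text{ even}}\Cat_{m-1}\frac{z^m}{x^{2m-1}}
=x-\tfrac12\Bigl(\sqrt{x^2+4z}+\sqrt{x^2-4z}\Bigr).
\]
Thus $\gamma_n=h(n-2,1)$.
The ratio $x^3h(x,z)/z^2$ increases with $z/x^2$. It tends to $2$ as
$z/x^2\to0$, and it is less than $2.2$ at $z/x^2=1/9$ and less than $5$ at
$z/x^2=1/4$. Therefore
\begin{equation}\label{hbounds}
h(x,z)\le\frac{5z^2}{x^3},\qquad
\frac2{(n-2)^3}<\gamma_n<\frac{2.2}{(n-2)^3}\quad(n\ge5).
\end{equation}
The function $\varphi$ in~\eqref{phi} is increasing, and
$\varphi(D+D')\le4\varphi(D)+4\varphi(D')$. Comparing term by term, we also get
\begin{equation}\label{phibound}
\varphi(D)\le\frac{3D^2}{\kappa n^2}\qquad\text{for integers }0\le D\le n^2 .
\end{equation}

\subsection{Threshold graphs and the equality cases}

A \emph{threshold graph} is built from one vertex by successively adding
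isolated or dominating vertices. Its clique number is one more than the number
of dominating vertices added.

\begin{definition}\label{def:E}
The family $\EE$ consists of the graphs of order $n$ that can be built from a
graph $F$ of order $u\ge1$ by successively adding isolated or dominating
vertices, with $p$ dominating vertices in all, where
\[
\textup{(I)}\quad 0\le k-p\le c(\overline F)-1
\qquad\text{or}\qquad
\textup{(II)}\quad u-c(F)\le k-p\le u-1 .
\]
\end{definition}

These are Types I and II of~\cite{CaiGM}. The degree conditions stated there
are automatic, since $F$ has minimum degree at least $c(\overline F)-1$ and
maximum degree at most $u-c(F)$. The two types may overlap.
Complementation interchanges them and maps $\EE$ onto $\mathcal E_{n,n-1-k}$.

\begin{lemma}\label{lem:E}
Let $1\le k\le n-2$.
\begin{enumerate}
\item[(a)] Every $G\in\EE$ has $g_k(G)=0$.
\item[(b)] A graph of order $n$ lies in $\EE$ if it is built from some graph by
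adding isolated and dominating vertices, at least $k$ of them dominating.
\item[(c)] Every threshold graph of order $n$ lies in $\EE$, and every graph $G$
of order $n$ has $\ed(G,\EE)\le\kappa n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding an isolated vertex does not change $g_j$.
Adding a dominating vertex to a graph of order $u$ raises each of
$\lambda_1,\dots,\lambda_{u-1}$ and $d_1^*,\dots,d_{u-1}^*$ by one and puts $u+1$
in front of both lists. So $g_k(G)=g_{k-p}(F)$ in Definition~\ref{def:E}.
In Type~I we have $\lambda_i(F)=d_i^*(F)=u$ for $i\le k-p$, and Type~II follows
from~\eqref{compl}. This proves (a).

For (b), take as $F$ the graph present just before the $k$th last dominating
vertex is added.
For (c), a threshold graph uses at least $k$ dominating or at least $n-1-k$
isolated additions, so (b) applies to it or to its complement.
Finally, any graph can be moved into $\EE$ by making $k$ vertices dominating, or
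by making $n-1-k$ vertices isolated.
\end{proof}

Let $P_4\circ F$ be the graph obtained from disjoint copies of the path $P_4$
and of $F$ by joining both middle vertices of the path to all vertices of $F$.
Its complement is $P_4\circ\overline F$.

\begin{lemma}\label{lem:P4}
Let $G=P_4\circ F$ have order $n\ge5$. Then $g_1(G)=g_{n-2}(G)>1/2$, and for
$2\le k\le n-3$,
\[
g_k(G)=\gamma_n+g_{k-2}(F),\qquad \beta_k(G)=\gamma_n+\beta_{k-2}(F).
\]
\end{lemma}

\begin{proof}
Vectors supported on $F$ with sum zero give the eigenvalues
$2+\lambda_i(F)\in[2,n-2]$, $1\le i\le n-5$.
Vectors that vanish on $F$ and are odd under reflection of the path give the
roots of $\lambda^2-n\lambda+n-2$.
Even vectors that are constant on $F$ give $0$ and the roots of
$\lambda^2-n\lambda+n$.
Each quadratic has one root above $n-2$ and one below $2$. Hence
$\lambda_1=\frac12(n+\sqrt{(n-2)^2+4})<n-\frac12$ and
$\lambda_1+\lambda_2=2n-2-\gamma_n$.
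Also $d_1^*=n$, $d_2^*=n-2$, $d_{i+2}^*=2+d_i^*(F)$ for $1\le i\le n-5$, and
$e(G)=e(F)+2n-5$. The claims follow, using~\eqref{compl} for $g_{n-2}$.
\end{proof}

\subsection{Small eigenvalues and edge cuts}

In this subsection $R$ is a graph of order $u$, and
$0=\mu_1\le\cdots\le\mu_u$ are its Laplacian eigenvalues in increasing order.
Fiedler~\cite{Fiedler} proved that if $R$ has edge connectivity $\eta$, then
\begin{equation}\label{fiedler}
\mu_2\ge2\eta\bigl(1-\cos(\pi/u)\bigr)\ge4\eta/u^2 .
\end{equation}
We also need a bound that is quadratic in $\eta$.

\begin{lemma}\label{lem:quad}
If $u\ge2$ and $R$ has edge connectivity $\eta\ge1$, then
$\mu_2\ge\eta^2/(64u^2)$.
\end{lemma}

\begin{proof}
Let $x\perp\one$ be a unit eigenvector for $\mu_2$, and let
$\ell=\max x-\min x$. Then $\ell^2\ge4/u$.
For an edge $e=vw$ let $I_e$ be the interval between $x_v$ and $x_w$.
Put $a=\eta\ell/(8u)$ and $W_\theta=(\theta-a,\theta+a)$.
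The number of vertices $v$ with $x_v\in W_\theta$ has integral $2au=\eta\ell/4$
over $\theta\in\mathbb R$. So it is at most $\eta/2$ for a set of
$\theta\in(\min x,\max x)$ of measure at least $\ell/2$.

For such $\theta$, at least $\eta/2$ edges satisfy $|I_e\cap W_\theta|\ge a/2$.
Indeed, if some $v$ has $|x_v-\theta|\le a/2$, take the edges from $v$ to
vertices with value outside $W_\theta$. Otherwise take the edges with
$\theta\in I_e$, which form a cut. Therefore
\[
\frac\ell2\cdot\frac\eta2\cdot\frac{a^2}4
\le\sum_e\int|I_e\cap W_\theta|^2\,d\theta\le2a\sum_e|I_e|^2=2a\mu_2,
\]
and $\mu_2\ge\eta^2\ell^2/(256u)\ge\eta^2/(64u^2)$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $0\le j\le u-1$, $\tau=\mu_1+\cdots+\mu_{j+1}$ and
$\theta=\min\{j,\,2(\tau+u-1-j)\}$.
Then $R$ can be given at least $j+1$ components by deleting at most
$\min\{u^2\tau/4,\ 8u\sqrt{\theta\tau}\}$ edges.
\end{lemma}

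\begin{proof}
Suppose that the current subgraph has $t\le j$ components.
Its least positive Laplacian eigenvalue is at most $\mu_{t+1}$, and it is the
second smallest eigenvalue of one of the components.
Delete a minimum edge cut of that component, of size $\eta_t$ say. This leaves
$t+1$ components, and we repeat.
By~\eqref{fiedler} and Lemma~\ref{lem:quad}, $\sum\eta_t\le u^2\tau/4$ and
$\sum\eta_t^2\le64u^2\tau$.
By the Cauchy--Schwarz inequality it remains to show that there are at most
$\theta$ steps.

There are at most $j$ steps, and also at most $u-c(R)$.
A spanning forest of $R$ is a union of two star forests, so $R$ contains a star
forest with at least $(u-c(R))/2$ edges.
Hence at least $(u-c(R))/2$ of the $\mu_i$ are at least $1$.
At most $u-1-j$ of them are missing from the sum $\tau$, so
$u-c(R)\le2(\tau+u-1-j)$.
\end{proof}

\section{Directed $4$-Cycles in Bipartite Tournaments}\label{sec:cycles}

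A \emph{bipartite tournament} $T$ is an orientation of a complete bipartite
graph. We write $N^+(v)$ for the out-neighbourhood of $v$ and
$d^+(v)=|N^+(v)|$. A \emph{sink} is a vertex with $d^+(v)=0$.
Let $q(T)$ be the number of directed $4$-cycles, and let $f(T)$ be the least
number of arcs whose reversal makes $T$ acyclic.
The bound $f(T)\le7q(T)$ follows from~\cite{Babu}, and a counterpart of the last
bound below for triangles in tournaments is due to Fox and Sudakov~\cite{FS}.

\begin{proposition}\label{prop:cycles}
If $T$ has sides of sizes $a$ and $b$, and $q=q(T)$, then
\[
f(T)\le q,\qquad f(T)\lesssim(aq)^{1/2},\qquad f(T)\lesssim(abq)^{1/3}.
\]
In particular, $\varphi(f(T))\lesssim q/n^3$ whenever $a\lesssim\kappa$ and
$b\le n$.
\end{proposition}

\begin{proof}
List the first side as $x_1,\dots,x_a$ in order of nondecreasing out-degree.
To each vertex $y$ of the second side attach the binary word whose $i$th letter
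is $1$ if $y\to x_i$ and $0$ otherwise.
An \emph{inversion} is a pair of positions $i<i'$ with letters $0$ and $1$, in
this order. The number of words with an inversion at $(i,i')$ is
\[
z_{ii'}=|N^+(x_i)\setminus N^+(x_{i'})|\le|N^+(x_{i'})\setminus N^+(x_i)| .
\]
The product of the last two quantities counts the directed $4$-cycles through
$x_i$ and $x_{i'}$. Hence $\sum_{i<i'}z_{ii'}^2\le q$.

Let $t_y$ be the least number of letters that must be changed to bring the word
of $y$ to the form $1\cdots10\cdots0$.
If all words have this form then $T$ is acyclic, so $f(T)\le\sum_yt_y$.
Changing every $0$ before the last $1$ shows that $t_y$ is at most the number of
inversions of the word. Thus $f(T)\le\sum z_{ii'}\le q$.

\medskip\noindent\textit{Claim.}
If $w\ge1$ is an integer and $t_y\ge3w$, then the word of $y$ has at least
$w^2/4$ inversions with $i'-i<2w$.

\smallskip
Cut the word into blocks of length $w$ and a final remainder of length less than
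$w$. Call a block heavy if at least half of its letters are $1$, and light
otherwise. If a light block is followed immediately by a heavy one, the claim
holds. Otherwise all heavy blocks precede all light blocks.
Call a letter wrong if it is a $0$ in a heavy block, or a $1$ in a light block or
in the remainder. There are at least $t_y\ge3w$ wrong letters.
At most $2w$ of them lie in the last heavy block, the first light block or the
remainder. Each other wrong $0$ forms at least $w/2$ inversions with the next
block, and each other wrong $1$ forms at least $w/2$ inversions with the previous
block. These inversions are distinct, which proves the claim.

\medskip
By the Cauchy--Schwarz inequality, all words together have at most
$\sqrt{2waq}$ inversions with $i'-i<2w$.
For an integer $\tau\ge3$, the claim with $w=\lfloor\tau/3\rfloor\ge\tau/5$
gives
\[
|\{y:t_y\ge\tau\}|\le64\sqrt{aq}\;\tau^{-3/2}.
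\]
This also holds for $\tau=1,2$, because a word with $t_y\ge1$ has an inversion in
adjacent positions and $\sum_iz_{i,i+1}\le\sqrt{aq}$. Therefore
\[
f(T)\le\sum_{\tau\ge1}\min\bigl\{b,\ 64\sqrt{aq}\,\tau^{-3/2}\bigr\}.
\]
The sum is $\lesssim\sqrt{aq}$. It is also at most the corresponding integral
over $(0,\infty)$, which equals $48(abq)^{1/3}$.
\end{proof}

\section{The Deficit in the Split-Graph Trace Inequality}\label{sec:split}

Let $H$ be a split graph of order $n$, with a fixed partition into a clique $K$
of size $r$ and an independent set $S$ of size $s$.
Define a bipartite tournament $T$ on $K\cup S$ as follows: for $i\in K$ and
$j\in S$, put $i\to j$ if $ij\in E(H)$, and $j\to i$ otherwise.
Directed $4$-cycles of $T$ correspond to induced copies of $P_4$ in $H$.
A vertex with no incoming arc is dominating if it lies in $K$ and isolated if it
lies in $S$. So $H$ is a threshold graph when $T$ is acyclic.

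Let $e(K,S)$ be the number of edges between $K$ and $S$, and set
\[
\sigma(H)=e(K,S)-\sum_{i=1}^n\bigl(\lambda_i(H)-r\bigr)_+ .
\]
The split-graph trace inequality of~\cite{KT} says that $\sigma(H)\ge0$.

For a directed walk $W=j_1i_1\cdots j_mi_m$ of $T$ with $j_t\in S$ and
$i_t\in K$, define a weight recursively by
$w(j_1i_1)=1/(d^+(j_1)+d^+(i_1))$ and, for $m\ge2$,
\begin{equation}\label{weight}
w(W)=\frac1{d^+(j_1)+d^+(i_m)}\sum_{t=1}^{m-1}
w(j_1\cdots i_t)\,w(j_{t+1}\cdots i_m).
\end{equation}
Call $W$ \emph{closed} if $i_m\to j_1$.

\begin{theorem}\label{thm:walk}
For every split graph $H$,
\[
\sigma(H)=\sum_{W\textup{ closed}}w(W).
\]
\end{theorem}

\begin{proof}
Both sides vanish if $K$ or $S$ is empty, so assume that neither is.
Let $A$ be the $K\times S$ matrix of the arcs from $K$ to $S$, and let
$B=J-A^T$ be the $S\times K$ matrix of the arcs from $S$ to $K$.
Put $D_K=\operatorname{diag}(A\one)$ and $D_S=\operatorname{diag}(B\one)$.
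With $\one_K$ the indicator vector of $K$,
\[
Z:=L_H-rI+\one\one_K^T=\begin{pmatrix}D_K&-A\\ B&-D_S\end{pmatrix}.
\]
We have $Z\one=0$, and $Z$ agrees with $L_H-rI$ modulo $\one$.
So the eigenvalues of $Z$ are $0$ and $\lambda_i(H)-r$ for $1\le i\le n-1$.

Fix $\varepsilon>0$. Put $D_K'=D_K+\varepsilon I$ and $D_S'=D_S+\varepsilon I$,
and let $Z'$ be $Z$ with these blocks in place of $D_K$ and $D_S$.
Define $w_\varepsilon$ like $w$, with $d^++\varepsilon$ in place of $d^+$.
Let $\Psi_m$ be the $S\times K$ matrix whose $(j,i)$ entry is the sum of
$w_\varepsilon(W)$ over the walks $j_1\cdots i_m$ from $j$ to $i$. Then
\[
D_S'\Psi_1+\Psi_1D_K'=B,\qquad
D_S'\Psi_m+\Psi_mD_K'=\sum_{t=1}^{m-1}\Psi_tA\Psi_{m-t}\quad(m\ge2).
\]

\medskip\noindent\textit{Convergence.}
The partial sums $\Sigma_m=\Psi_1+\cdots+\Psi_m$, with $\Sigma_0=0$, satisfy
\[
D_S'\Sigma_m+\Sigma_mD_K'\le B+\Sigma_{m-1}A\Sigma_{m-1}
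\]
entrywise. If $\Sigma_{m-1}\one\le\one$, then
$\Sigma_{m-1}A\Sigma_{m-1}\one\le\Sigma_{m-1}D_K\one\le\Sigma_mD_K'\one$, and so
$D_S'\Sigma_m\one\le D_S\one$. By induction this holds for all $m$.
Hence $\Psi=\sum_m\Psi_m$ converges, the vector $y=\one-\Psi\one$ is strictly
positive, and
\begin{equation}\label{riccati}
D_S'\Psi+\Psi D_K'=B+\Psi A\Psi .
\end{equation}

\medskip\noindent\textit{Splitting the spectrum.}
By~\eqref{riccati},
\[
\begin{pmatrix}I&0\\-\Psi&I\end{pmatrix}Z'
\begin{pmatrix}I&0\\ \Psi&I\end{pmatrix}
=\begin{pmatrix}R_K&-A\\0&-R_S\end{pmatrix},
\qquad
\begin{aligned}R_K&=D_K'-A\Psi,\\ R_S&=D_S'-\Psi A.\end{aligned}
\]
Both $R_K$ and $R_S$ have nonpositive off-diagonal entries.
We have $R_K\one=\varepsilon\one+Ay>0$.
Multiplying~\eqref{riccati} by $\one$ gives
$R_Sy=\varepsilon(\one+\Psi\one)>0$.
Gershgorin's theorem, applied to $R_K$ and to
$\operatorname{diag}(y)^{-1}R_S\operatorname{diag}(y)$, shows that all
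eigenvalues of $R_K$ and $R_S$ have positive real part. Consequently
\[
\sum_{\mu\in\operatorname{Spec}Z'}(\operatorname{Re}\mu)_+
=\tr R_K=e(K,S)+r\varepsilon-\sum_{W\text{ closed}}w_\varepsilon(W),
\]
where eigenvalues are counted with multiplicity.
Let $\varepsilon\downarrow0$. The left side tends to
$\sum_i(\lambda_i(H)-r)_+$ by continuity of eigenvalues, and
$w_\varepsilon(W)$ increases to $w(W)$.
Monotone convergence completes the proof.
\end{proof}

\begin{corollary}\label{cor:P4}
If $n\ge5$, then $\sigma(H)\ge\gamma_nq(T)$.
If equality holds and $q(T)\ge1$, then $q(T)=1$ and $H=P_4\circ F$, where the
path is formed by the vertices of the directed $4$-cycle.
\end{corollary}

\begin{proof}
Every vertex of a closed walk has an incoming arc.
So $d^+(j)\le r-1$ and $d^+(i)\le s-1$ for its vertices $j\in S$ and $i\in K$,
and every denominator arising in~\eqref{weight} is at most $n-2$.
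By the Catalan recurrence, a closed walk $j_1\cdots i_m$ has weight at least
$\Cat_{m-1}(n-2)^{1-2m}$.
For each even $m$, a directed $4$-cycle yields two closed walks that go round it
$m/2$ times, and different cycles yield different walks.
Hence $\sigma(H)\ge h(n-2,1)\,q(T)$.

If equality holds, the terms with $m=2$ show that every vertex of every directed
$4$-cycle has in-degree $1$.
Two distinct cycles would then be disjoint, and an arc between them would give
some vertex in-degree at least $2$. So there is just one cycle, and no arc enters
it from outside. This says that $H=P_4\circ F$.
\end{proof}

\section{Reduction of the Grone--Merris Deficit}\label{sec:reduction}

Let $G=(V,E)$ have order $n$, and let $1\le k\le n-2$.
Fix an orthogonal projection $P$ of rank $k$ with $P\one=0$ and
$\tr(PL_G)=\Lambda_k(G)$, and put $\overline P=\Pi-P$.

For $K\subseteq V$ write $S=V\setminus K$, $r=|K|$ and $s=|S|$.
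Let $N$ be the graph of non-edges of $G$ inside $K$, and $M$ the graph of edges
of $G$ inside $S$.
Adding $N$ to $G$ and deleting $M$ gives a split graph $H$, with bipartite
tournament $T$. Put $X=L_H-r\Pi$ and
\[
\rho=\rho(K)=\tr(\overline PX_+)+\tr(PL_N)+\tr(PX_-)+\tr(\overline PL_M).
\]
All four terms are nonnegative.
Replacing $(G,k,K,P)$ by $(\overline G,n-1-k,S,\overline P)$ interchanges $N$
and $M$, replaces $X$ by $-X$, and leaves $T$ and $\rho$ unchanged.
We refer to this as \emph{complementation}.

The next identity keeps track of what is lost at each step of the reduction
in~\cite{KT,CaiGM}.

\begin{proposition}\label{prop:identity}
For every $K\subseteq V$,
\[
\sigma(H)+\rho(K)=rk+\sum_{v\in S}d_G(v)-\Lambda_k(G)\ge g_k(G),
\]
with equality for $K=\{v:d_G(v)>k\}$.
\end{proposition}

\begin{proof}
Since $L_G=r\Pi+X_+-X_--L_N+L_M$, we have
$\Lambda_k(G)=rk+\tr X_++2e(M)-\rho$.
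Also $\tr X_+=e(K,S)-\sigma(H)$ and $\sum_{v\in S}d_G(v)=e(K,S)+2e(M)$.
This gives the identity. The rest follows from
$\sum_{i\le k}d_i^*=\sum_v\min\{d_G(v),k\}$.
\end{proof}

\begin{lemma}\label{lem:rho}
The following hold for every $K\subseteq V$.
\begin{enumerate}
\item[(a)] $\sum_{vw\in E(N)\cup E(M)}\bigl(d^+(v)+d^+(w)\bigr)\le n\rho$.
\item[(b)] At most $k+1+\rho$ vertices of $K$, and at most $n-k+\rho$ vertices
of $S$, are not sinks of $T$.
\item[(c)] If $K$ contains exactly $u\ge1$ sinks, then $X_-$ has at least $s$
eigenvalues that are at least $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is supported on $K$ and has sum zero, then
\begin{equation}\label{form}
x^TXx=\sum_{i\in K}d^+(i)x_i^2 .
\end{equation}

(a) By~\eqref{form} with $x=e_v-e_w$, the sum over $E(N)$ equals
$\tr(L_NX)\le\tr(L_NX_+)$.
Insert $P+\overline P$ between the factors of $L_N^{1/2}X_+^{1/2}$ and take
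Frobenius norms. Since $\|X_+\|\le s$ and $\|L_N\|\le r$, we get
\[
\sqrt{\tr(L_NX_+)}\le\sqrt{s\tr(PL_N)}+\sqrt{r\tr(\overline PX_+)} .
\]
By the Cauchy--Schwarz inequality,
$\tr(L_NX_+)\le n\bigl(\tr(PL_N)+\tr(\overline PX_+)\bigr)$.
Complementation bounds the sum over $E(M)$ by $n$ times the other two terms
of~$\rho$.

(b) If $K$ has $p$ non-sinks, then by~\eqref{form} the matrix $X_+$ has at least
$p-1$ eigenvalues that are at least $1$.
As $P$ has rank $k$, Ky Fan's principle gives $\tr(\overline PX_+)\ge p-1-k$.
The statement for $S$ follows by complementation.

(c) The graph $H$ is a subgraph of the graph built from a clique of order $u$ by
adding $s$ isolated and then $r-u$ dominating vertices.
In that graph the $s$ eigenvalues $\lambda_r,\dots,\lambda_{n-1}$ equal $r-u$.
So $\lambda_i(H)-r\le-u$ for $r\le i\le n-1$.
\end{proof}

\begin{proposition}\label{prop:edit}
Let $K\subseteq V$, and let $T_0$ be $T$ with its sinks deleted.
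Then $q(T_0)=q(T)$, the smaller side of $T_0$ has at most $\kappa+1+\rho$
vertices, and
\[
\ed(G,\EE)\le f(T_0)+y
\]
for an integer $0\le y\le n^2$ with
\[
y\le n\rho+\min\Bigl\{n^2\rho/4,\ 8n\sqrt{2(\kappa+\rho)\rho}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Sinks lie on no cycle, and the bound on the smaller side is
Lemma~\ref{lem:rho}(b).
All sinks lie on one side of $T$. By complementation we may assume that the set
$U$ of sinks is contained in $K$. Put $u=|U|$, $p=r-u$ and $F=G[U]$.

First add all edges of $N$ that are not inside $U$, and delete all edges of $M$.
By Lemma~\ref{lem:rho}(a) this takes at most $n\rho$ edits.
Next make $T_0$ acyclic by $f(T_0)$ edits between $K$ and $S$.
If $u=0$, the resulting graph $G_1$ is a threshold graph and we are done.
Otherwise a topological order with $U$ last shows that $G_1$ is built from $F$
by adding $s$ isolated and $p$ dominating vertices in some order.
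If $k\le p$, then $G_1\in\EE$ by Lemma~\ref{lem:E}(b).

Assume now that $k>p$, and put $j=\min\{k-p,u-1\}$.
It suffices to add edges to $F$ until $\overline F$ has at least $j+1$
components. The result is then of Type~I if $j=k-p$, and it is a threshold graph
if $j=u-1$.
Let $0=\mu_1\le\cdots\le\mu_u\le u$ be the Laplacian eigenvalues of
$\overline F$, and put $Y=X_-+L_{\overline F}$.
Since $\overline F\subseteq N$, we have $\tr(PY)\le\rho$.

Let $\mathcal U$ be the space of vectors supported on $U$ with sum zero.
The vertices of $U$ are adjacent in $H$ exactly to the other vertices of $K$, so
$X$ vanishes on $\mathcal U$. Also $L_{\overline F}$ vanishes on
$\mathcal U^\perp$.
By Lemma~\ref{lem:rho}(c), the eigenvalues of $Y$ on $\one^\perp$ are therefore
$\mu_2,\dots,\mu_u$, together with $s$ numbers that are at least $u$ and $p$
further nonnegative numbers.
The trace $\tr(PY)$ is at least the sum of the $k$ smallest of these, so
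\[
\mu_1+\cdots+\mu_{j+1}\le\rho .
\]
Apply Lemma~\ref{lem:cut} to $\overline F$. Since $j\le k$ and
$u-1-j\le n-1-k$, we have $\theta\le2(\kappa+\rho)$ there.
Taking $y$ to be the total number of edits inside $K$ and $S$ completes the
proof.
\end{proof}

\section{Stability of the Equality Cases}\label{sec:main}

\subsection{Statement of the main theorems}

\begin{theorem}[Optimal constant]\label{thm:main1}
Let $G$ be a graph of order $n\ge5$, and let $1\le k\le n-2$. Then
\[
\sum_{i=1}^k\lambda_i(G)\le\sum_{i=1}^kd_i^*(G)-\gamma_n\ed(G,\EE).
\]
Equality holds if and only if either $G\in\EE$, or $2\le k\le n-3$ and
$G=P_4\circ F$ with $g_{k-2}(F)=0$.

The least positive value of $g_k$ on graphs of order $n$ is $\gamma_n$ for
$2\le k\le n-3$, and $2-2\cos(\pi/n)$ for $k\in\{1,n-2\}$.
\end{theorem}

\begin{theorem}[Optimal order]\label{thm:main2}
Let $n\ge5$, $1\le k\le n-2$ and $\kappa=\min\{k,n-1-k\}$. Put
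\[
\psi(D)=\frac1{n^3}\Bigl(D+\frac{D^2}\kappa+\frac{D^3}{\kappa n}\Bigr)
\quad\text{if }\kappa\ge2,\qquad
\psi(D)=\frac{D^2}{n^2}\quad\text{if }\kappa=1 .
\]
\begin{enumerate}
\item[(a)] Every graph $G$ of order $n$ satisfies
$g_k(G)\gtrsim\psi(\ed(G,\EE))$.
\item[(b)] There is an absolute constant $c_0>0$ such that, for every integer
$1\le D\le c_0\kappa n$, some graph $G$ of order $n$ has $\ed(G,\EE)\ge D$ and
$g_k(G)\lesssim\psi(D)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:E}(c) the distance never exceeds $\kappa n$, so (b) covers the
whole range of $D$ up to a constant factor.
For $\kappa\ge2$ the three terms of $\psi$ dominate for $D\le\kappa$, for
$\kappa\le D\le n$ and for $D\ge n$, respectively.

\subsection{Proof of the lower bounds}

Take $K=\{v:d_G(v)>k\}$, so that $g_k(G)=\sigma(H)+\rho$ by
Proposition~\ref{prop:identity}. Let $T_0$ and $y$ be as in
Proposition~\ref{prop:edit}.

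\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By~\eqref{hbounds} we have $\gamma_n(n+n^2/4)<1$ for $n\ge5$.
Propositions~\ref{prop:edit} and~\ref{prop:cycles} and Corollary~\ref{cor:P4}
give
\[
\gamma_n\ed(G,\EE)\le\gamma_nq(T)+\gamma_n(n+n^2/4)\rho\le\sigma(H)+\rho=g_k(G).
\]

Members of $\EE$ attain equality by Lemma~\ref{lem:E}(a).
Suppose that equality holds and $G\notin\EE$.
Then $\rho=0$ and $\sigma(H)=\gamma_nq(T)>0$.
By Corollary~\ref{cor:P4}, $q(T)=1$ and $H$ has the form $P_4\circ F'$.
The vertices of the path are not sinks, so by Lemma~\ref{lem:rho}(a) no edge of
$N$ or $M$ meets them. Thus $G=P_4\circ F$ for some $F$, and $g_k(G)=\gamma_n$.
Lemma~\ref{lem:P4} now gives $2\le k\le n-3$ and $g_{k-2}(F)=0$.

Conversely, such a graph has $g_k(G)=\gamma_n>0$. It is therefore not in $\EE$,
and the inequality forces $\ed(G,\EE)=1$.
Such graphs exist for all $2\le k\le n-3$, since $F$ may be edgeless.

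It remains to treat $k=1$, since $k=n-2$ then follows from~\eqref{compl}.
Suppose that $g_1(G)>0$. Delete the isolated vertices of $G$, and let $R$ be the
complement of what remains. Then
\begin{equation}\label{k1}
g_1(G)=\mu_2(R),
\end{equation}
so $R$ is connected and $g_1(G)\ge2-2\cos(\pi/n)$ by~\eqref{fiedler}.
The complement of the path of order $n$ attains this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(a)]
Let $D=\ed(G,\EE)$, and assume that $D\ge1$.
If $\kappa=1$, we may take $k=1$.
Adding to $G$ a minimum edge cut of the graph $R$ in~\eqref{k1} gives a graph of
Type~I. So $g_1(G)\ge D^2/(64n^2)$ by Lemma~\ref{lem:quad}.

Let $\kappa\ge2$. If $g_k(G)\ge\kappa$, then $D\le\kappa n$
and~\eqref{phibound} give $\varphi(D)\le3\kappa\le3g_k(G)$.
Otherwise $\rho<\kappa$, so the smaller side of $T_0$ has at most $3\kappa$
vertices. By Proposition~\ref{prop:cycles} and Corollary~\ref{cor:P4},
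\[
\varphi(f(T_0))\lesssim q(T)/n^3\le\sigma(H).
\]
Also $y\le17n\sqrt{\kappa\rho}$, so $\varphi(y)\lesssim\rho$
by~\eqref{phibound}. Hence
$\varphi(D)\le\varphi(f(T_0)+y)\lesssim\sigma(H)+\rho=g_k(G)$.
\end{proof}

\subsection{Proof of sharpness}\label{sec:sharp}

We prove Theorem~\ref{thm:main2}(b). By~\eqref{compl} we may assume that
$k=\kappa$.

\medskip\noindent\textit{Case A: $k=1$.}
Let $t=\lfloor n/(D+1)\rfloor$, which is at least $4$ if $c_0$ is small.
Partition the vertices into $t$ cliques of size at least $D+1$, and join
consecutive cliques by matchings of size $D$. Call this graph $R$, and let
$G=\overline R$.
Then $R$ is $D$-edge-connected and $G$ has minimum degree greater than $D$.
After fewer than $D$ edits, $G$ still has no isolated vertex and a connected
complement, so $g_1$ is still positive. Hence $\ed(G,\mathcal E_{n,1})\ge D$.
Testing with the vector that records the index of each clique, shifted to have
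sum zero, gives
\[
g_1(G)=\mu_2(R)\le\frac{(t-1)D}{(D+1)\,t(t^2-1)/12}\le\frac{12}{t^2}
\lesssim\frac{D^2}{n^2}.
\]

\medskip\noindent\textit{Case B: $k\ge2$.}
Put $k_0=\lfloor k/2\rfloor$ and $n_0=\lfloor n/8\rfloor$, and let $t,a,b$ be
positive integers with $ta\le k_0$ and $tb\le n_0$.
We build a split graph $G$ with $|K|=k$ by describing its tournament.
For $1\le\ell\le t$, the $\ell$th \emph{group} consists of sets
$K_\ell',K_\ell''\subseteq K$ of size $a$ and $S_\ell',S_\ell''\subseteq S$ of
size $b$, with arcs
\[
K_\ell'\to S_\ell'\to K_\ell''\to S_\ell''\to K_\ell' .
\]
All these sets are disjoint.
Let $K_0$ and $S_0$ be the remaining vertices of $K$ and $S$; note that
$|S_0|>n/4$. All other arcs point forward in the order
$K_0$, group $1$, \dots, group $t$, $S_0$.

\smallskip\noindent\emph{The deficit.}
The graph $G$ contains a clique of order $k+1$, and it is contained in the join
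of a clique of order $k$ with an independent set.
So $\lambda_k>k\ge\lambda_{k+1}$, and $\rho(K)=0$.
Each closed walk stays in one group.
In group $\ell$ the sum $x_\ell=d^+(j)+d^+(i)$ is the same for all $j\in S$ and
$i\in K$, and $x_\ell\ge a+b+n/4$.
The group has $2(ab)^m$ closed walks $j_1\cdots i_m$ for even $m$, and none for
odd $m$. By Theorem~\ref{thm:walk} and~\eqref{hbounds},
\begin{equation}\label{example}
g_k(G)\le\sigma(G)=\sum_{\ell=1}^th(x_\ell,ab)\le\frac{320\,t(ab)^2}{n^3}.
\end{equation}

\smallskip\noindent\emph{The distance.}
Match $K_\ell'$ with $K_\ell''$ and $S_\ell'$ with $S_\ell''$.
A matched pair in $K$ and a matched pair in $S$ from the same group span a
directed $4$-cycle. This gives $tab$ arc-disjoint cycles.
Each group vertex in $K$ lies on $b$ of them and has degree at least $k+b$.
Each group vertex in $S$ lies on $a$ of them and has degree at most $k-a$.

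Let $G'\in\EE$ be obtained from $G$ by $D'$ edits, and put
$K'=\{v:d_{G'}(v)>k\}$.
By Proposition~\ref{prop:identity} and Corollary~\ref{cor:P4}, the tournament of
$(G',K')$ has no directed $4$-cycle.
So each of our cycles contains an edited arc or a vertex of
$K\mathbin\triangle K'$. At most $D'$ cycles contain an edited arc.
By the degree bounds, a vertex of $K\mathbin\triangle K'$ meets at least as many
edits as cycles, so at most $2D'$ cycles contain such a vertex. Thus
\[
\ed(G,\EE)\ge tab/3 .
\]

\smallskip\noindent\emph{The parameters.}
If $c_0$ is small, then $n\ge8$ and $12D\le k_0n_0$. Take
\[
t=\min\bigl\{3D,\ k_0,\ n_0,\ \lfloor k_0n_0/(12D)\rfloor\bigr\}.
\]
For $a=b=1$ we have $tab\le3D$. For the largest admissible $a$ and $b$ we have
$tab\ge k_0n_0/(4t)\ge3D$.
Raising $a$ or $b$ by one at most doubles $tab$, so we can arrange that
$3D\le tab\le6D$. Then $\ed(G,\EE)\ge D$, and~\eqref{example} gives
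$g_k(G)\le\sigma(G)\lesssim D^2/(tn^3)\lesssim\varphi(D)$.
\qed

\section{Stability of Brouwer's Inequality}\label{sec:brouwer}

\begin{theorem}\label{thm:brouwer}
Let $n\ge6$ and $2\le k\le n-3$, and let $G\notin\TT$ be a graph of order $n$.
\begin{enumerate}
\item[(a)] We have $\beta_k(G)\ge\gamma_n$, with equality if and only if
$G=P_4\circ F$ with $\beta_{k-2}(F)=0$.
\item[(b)] We have $\beta_k(G)\gtrsim\varphi(\ed(G,\TT))$. For distances up to
$c_0\kappa n$ this is sharp in the sense of Theorem~\ref{thm:main2}(b).
\end{enumerate}
\end{theorem}

We keep the notation of Section~\ref{sec:reduction} and write
$\beta=\beta_k(G)$. Since $e(G)=\binom r2-e(N)+e(K,S)+e(M)$,
Proposition~\ref{prop:identity} gives, for every $K$,
\begin{equation}\label{betaK}
\beta+e(N)+e(M)=\sigma(H)+\rho+\tfrac12(r-k)(r-k-1).
\end{equation}
So the task is to find a set $K$ for which $N$ and $M$ are small.
Inequality~\eqref{sos} below is a rearrangement of the proof of Brouwer's
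conjecture in~\cite{KT}; the vanishing of the terms $\varepsilon_{vw}$ is the
starting point of~\cite{CaiB,CuiChen}.

\begin{lemma}\label{lem:splittance}
There is a set $K$ with $e(N)+e(M)\le48\beta$, and with $e(N)=e(M)=0$ if
$\beta<1/24$. In particular, $g_k(G)\le49\beta_k(G)$.
\end{lemma}

\begin{proof}
Put $\pi_v=P_{vv}\in[0,1]$ and $a_{vw}=\pi_v+\pi_w-2P_{vw}$.
Order the vertices so that $\pi_v$ is nonincreasing. For $v<w$ set
\[
\varepsilon_{vw}=\varepsilon_{wv}=
\begin{cases}\pi_w-P_{vw},&vw\notin E,\\ 1-\pi_v+P_{vw},&vw\in E.\end{cases}
\]
For any $K$, Theorem~\ref{thm:walk} gives $\tr(PL_H)\le rk+e(K,S)$.
Here $\tr(PL_H)$ is the sum of $a_{vw}$ over the edges of $H$.
Take $K=\{v:\pi_v>\theta\}$ and integrate over $\theta\in(0,1)$ to get
\[
0\le k^2-\sum_{v<w}\pi_wa_{vw}+\sum_{v<w,\ vw\in E}(\pi_v-\pi_w)(1-a_{vw}).
\]
On the other hand, expanding the squares gives
\[
\sum_{v<w}\varepsilon_{vw}^2
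=\sum_{v<w}\bigl(\pi_wa_{vw}+P_{vw}^2-\pi_v\pi_w\bigr)
+\sum_{v<w,\ vw\in E}(1-\pi_v+\pi_w)(1-a_{vw}).
\]
Add the two displays. Since $\sum_{v<w}(P_{vw}^2-\pi_v\pi_w)=(k-k^2)/2$ and
$\sum_{vw\in E}a_{vw}=\Lambda_k(G)$, we obtain
\begin{equation}\label{sos}
\sum_{v<w}\varepsilon_{vw}^2\le\beta .
\end{equation}

Let $\alpha_v$ be the number of earlier non-neighbours of $v$, let $\omega_v$ be
the number of later neighbours, and put $m_v=\min\{\alpha_v,\omega_v\}$.
For these two kinds of vertices $w$, the number $\varepsilon_{vw}$ equals
$\pi_v-P_{vw}$ and $1-\pi_v+P_{vw}$, respectively.
Also $\sum_{w\ne v}P_{vw}^2=\pi_v(1-\pi_v)\le1/4$.
If $m_v\ge1$, the triangle inequality gives
\[
\Bigl(\sum_{w\ne v}\varepsilon_{vw}^2\Bigr)^{1/2}
\ge\sqrt{\alpha_v\pi_v^2+\omega_v(1-\pi_v)^2}-\frac12
\ge\frac{\sqrt2-1}2\sqrt{m_v}\ge\sqrt{\frac{m_v}{24}} .
\]
By~\eqref{sos}, $\max_vm_v\le24\beta$ and $\sum_vm_v\le48\beta$.
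Take $K=\{v:\alpha_v\le\omega_v\}$.
Charging each edge of $N$ to its later end and each edge of $M$ to its earlier
end shows that $e(N)+e(M)\le\sum_vm_v$.
The last claim follows from~\eqref{betaK} and Proposition~\ref{prop:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brouwer}]
Take $K$ from Lemma~\ref{lem:splittance}, and write $q=q(T)$ and $f=f(T)$.
Note that complementation maps $\TT$ onto $\mathcal T_{n,n-1-k}$.

\medskip\noindent\textit{Case A: $\beta<1/24$.}
Then $G=H$, and~\eqref{betaK} forces $r\in\{k,k+1\}$.
By complementation we may assume that $r=k$, so $\beta=\sigma(H)+\rho$.
There is no sink in $K$. Otherwise, as $k+s>n-1$, Lemma~\ref{lem:rho}(c) would
give $\rho\ge\tr(PX_-)\ge1$.

Let $j_0\in S$ have the least out-degree $\delta$ in $S$.
Making $T$ acyclic and making $j_0$ a sink changes at most $f+\delta$ arcs and
produces a member of $\TT$.
For $j\in S$ put $z_j=|N^+(j_0)\setminus N^+(j)|$.
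Every vertex of $N^+(j_0)$ has an out-neighbour, so $\sum_jz_j\ge\delta$.
As in Proposition~\ref{prop:cycles}, $\sum_jz_j^2\le q$.
Hence $\delta\le q$ and $\delta^2\le sq$.
Since $\delta\le k$, it follows that $\delta^2\le(\kappa+1)q$ and
$\delta^3\le(\kappa+1)nq$.
Together with Proposition~\ref{prop:cycles} and $\min\{r,s\}\le\kappa+1$, this
gives
\[
\varphi(\ed(G,\TT))\le\varphi(f+\delta)\lesssim q/n^3\le\sigma(H)\le\beta .
\]
In particular $q\ge1$, so $\beta\ge\gamma_n$ by Corollary~\ref{cor:P4}.
That corollary and Lemma~\ref{lem:P4} also give the equality statement in (a).

\medskip\noindent\textit{Case B: $\beta\ge1/24$.}
Here $\beta>\gamma_n$, because $n\ge6$.
By~\eqref{betaK}, $\sigma(H)\le49\beta$ and $|r-k|+1\lesssim\sqrt\beta$.
Passing from $G$ to $H$ takes at most $\min\{48\beta,n^2\}\lesssim n\sqrt\beta$
edits. Another $f$ edits give a threshold graph with clique number $r$ or $r+1$.
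Switching one vertex in its construction between dominating and isolated takes
at most $n$ edits, and at most $|r-k|+1$ switches lead to a member of $\TT$.
By~\eqref{phibound},
\[
\varphi(\ed(G,\TT))\lesssim\beta+\varphi(f).
\]
Now $\min\{r,s\}\lesssim\kappa+\sqrt\beta$.
If $\beta\le\kappa^2$, then $\varphi(f)\lesssim q/n^3\lesssim\beta$ by
Proposition~\ref{prop:cycles} and Corollary~\ref{cor:P4}.
Otherwise $f\le rs\lesssim n\sqrt\beta$, and $\varphi(f)\lesssim\beta$
by~\eqref{phibound}.

\medskip
Finally, the graphs in Case~B of Section~\ref{sec:sharp} have
$\beta_k(G)=\sigma(G)$ by~\eqref{betaK}. Since $\TT\subseteq\EE$, they and their
complements prove sharpness in (b).
\end{proof}

\begin{remark}
We have not determined the best implied constants in Theorems~\ref{thm:main2}
and~\ref{thm:brouwer}(b). The distance to $\TT$ can be much larger than
$\kappa n$, and in that range we do not claim that
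Theorem~\ref{thm:brouwer}(b) is sharp.
\end{remark}

\end{document}
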